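\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\AA{\mathcal{A}}
\def\JJ{\mathcal{J}}
\def\KK{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\NT{\mathcal{N}\mathcal{T}}
\def\gxp{G\rtimes_\theta P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Range projections and algebraic dynamical systems]{Range projections and the $C^*$-algebras of algebraic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownlowe, Larsen and Stammeier identified the $C^*$-algebra of an algebraic dynamical system with the full semigroup $C^*$-algebra of a semidirect product, and with the Nica-Toeplitz algebra of a product system. We give a short, self-contained proof of both identifications. The group acts transitively on each homogeneous part of the semidirect product, and we use this to reduce all three presentations to the same relation between range projections.
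\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent Injective endomorphisms of a discrete group lead to $C^*$-algebras in which the group is represented by unitaries and the endomorphisms are implemented by isometries. Single endomorphisms were treated by Hirshberg \cite{Hir} and by Cuntz and Vershik \cite{CV}, and actions of free abelian monoids by Stammeier \cite{Sta}. In \cite{BLS2}, Brownlowe, Larsen and Stammeier passed to actions $\theta$ of a right LCM semigroup $P$ on a group $G$, and attached a universal $C^*$-algebra $\AA[G,P,\theta]$ to each \emph{algebraic dynamical system} $(G,P,\theta)$. Their main result is the pair of canonical isomorphisms
\[
C^*(\gxp)\;\cong\;\AA[G,P,\theta]\;\cong\;\NT(M),
\]
see \cite[Theorems 4.4 and 7.9]{BLS2}. On the left is Li's full semigroup $C^*$-algebra \cite{Li}. On the right is the Nica-Toeplitz algebra of a product system $M$ over $P$, in the sense of Fowler \cite{Fow} as extended in \cite{BLS2}. Their results on functoriality and $K$-theory for right LCM semigroups, which we do not revisit, apply to $\AA[G,P,\theta]$ through the first isomorphism.

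The purpose of this paper is to give a short proof of both isomorphisms for all algebraic dynamical systems, including the construction of $M$ and its compact alignment. Apart from definitions, we rely only on the basic theory of Hilbert modules. Each of the three algebras is generated by an isometric representation $V$ of $S=\gxp$. We show that in each case the remaining relations say precisely that the range projections of $V$ multiply in the way that principal right ideals intersect. This comes from two observations:
\begin{itemize}[leftmargin=1cm]
\item[(1)] The injective map $T\mapsto V_aTV_b^*$ carries the Wick type relation of $\AA[G,P,\theta]$ to the relation between range projections. One substitution thus proves both implications, and shows that the choices in the Wick type relation are immaterial.
\item[(2)] Each fibre of $M$ is the closed span of a single $G$-orbit of vectors. Its compact operators are therefore spanned by translates of rank one projections. On the higher fibres, such a projection acts as the characteristic function of a principal right ideal. Compact alignment and Nica covariance are then read off from $\chi_X\chi_Y=\chi_{X\cap Y}$.
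\end{itemize}

For the first isomorphism our plan, a comparison of universal properties, is that of \cite{BLS2}. The passage between Wick ordering and range projections goes back to Nica \cite{Nic}, and appears in \cite[Lemma 3.11]{BLS1} and \cite[Lemma 2.4]{BLS2}. Here (1) replaces both halves of the latter lemma and the consistency check after \cite[Definition 2.2]{BLS2}. We also reprove, in a few lines, the facts about ideals from \cite[Lemma 3.3 and Proposition 8.2]{BLS1}.

The larger saving is in the second isomorphism. It is shown in \cite[Proposition 7.10]{BLS2} that Nica covariance for $M$ can be tested on rank one projections. That proof rests on a formula for products of general rank one operators, obtained from possibly infinite sums over transversals \cite[Lemma 7.6]{BLS2}, and compact alignment is deduced from a criterion involving Parseval frames \cite[Lemma 6.3]{BLS2}. With (2), none of these is needed.

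Several related results should be mentioned. Raeburn and Sims \cite[Proposition 6.4]{RS} translated Nica covariance into a relation between generators for product systems of graphs. Kwa\'sniewski and Larsen \cite{KL} view $C^*(\gxp)$ as a Nica-Toeplitz crossed product by transfer operators. Bannon and Vdovina \cite{BV} prove an analogue of the second isomorphism for categories graded by $\N^k$, again through a product formula for rank one operators. Our way of writing the fibres of $M$ is the one in \cite[Section 4]{BV}, which extends Nekrashevych's bimodule of a self-similar action \cite{Nek}. For diagrams of groupoid correspondences, compact alignment and Nica covariance are related to multiplication by functions in \cite[Remark 9.12]{LCG}. The transitivity used in (2) is not available in those graph and groupoid settings in general, and it is what shortens the argument for semidirect products.

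The paper is organised as follows. Section~\ref{sec:ADS} contains the definitions and the ideal structure of $\gxp$. We prove the first isomorphism in Section~\ref{sec:semigroup} and the second in Section~\ref{sec:NT}. Section~\ref{sec:examples} has two examples, which play no part in the proofs.

\section{Algebraic dynamical systems and their semidirect products}\label{sec:ADS}

\noindent All semigroups have an identity $1$, which is preserved by actions and representations. A semigroup $P$ is \emph{right LCM} if it is left cancellative and every nonempty set of the form $pP\cap qP$ equals $rP$ for some $r\in P$. The next two definitions are from \cite[Section 2]{BLS2}. There $G$ and $P$ are countable, but we shall not need this.

\begin{definition}\label{def:ADS}
An \emph{algebraic dynamical system} $(G,P,\theta)$ is an action $\theta$ of a right LCM semigroup $P$ on a discrete group $G$ by injective endomorphisms such that
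\begin{equation}\label{eq:order}
pP\cap qP=rP\quad\Longrightarrow\quad\theta_p(G)\cap\theta_q(G)=\theta_r(G).
\end{equation}
\end{definition}

\begin{definition}\label{def:A}
The $C^*$-algebra $\AA[G,P,\theta]$ is universal for a unitary representation $u$ of $G$ and a representation $s$ of $P$ by isometries such that, for all $g\in G$ and $p,q\in P$,
\begin{enumerate}
\item[(A1)] $s_pu_g=u_{\theta_p(g)}s_p$; and
\item[(A2)] $s_p^*u_gs_q=u_ks_{p'}s_{q'}^*u_\ell^*$ whenever $r,p',q'\in P$ and $k,\ell\in G$ satisfy
\[
pP\cap qP=rP,\qquad pp'=qq'=r,\qquad g=\theta_p(k)\theta_q(\ell^{-1}),
\]
while $s_p^*u_gs_q=0$ if there are no such elements.
\end{enumerate}
\end{definition}

\begin{notation}
We fix an algebraic dynamical system and let $S=\gxp$. This is the set $G\times P$ with product $(g,p)(h,q)=(g\theta_p(h),pq)$. We regard $G$ and $P$ as subsemigroups of $S$, so that $(g,p)=gp$ and $pg=\theta_p(g)p$. For $p\in P$ we put $S_p=Gp$.
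\end{notation}

\noindent Note that $S_pS_q=S_{pq}$, and that $G$ acts transitively on $S_p$ from the left. The semigroup $S$ is left cancellative because $P$ is and each $\theta_p$ is injective.

\begin{lemma}\label{lem:ideals}
Let $a\in S_p$ and $b\in S_q$ satisfy $aS\cap bS\neq\emptyset$. Then $pP\cap qP\ne\emptyset$, and the following hold.
\begin{enumerate}[(i)]
\item If $pP\cap qP=rP$, then $aS\cap bS$ meets $S_r$, and $aS\cap bS=cS$ for every $c\in aS\cap bS\cap S_r$. In particular, $S$ is right LCM.
\item If $p=q$, then $b\in aG$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $a=gp$ and $b=hq$. Then $aS=g\theta_p(G)\times pP$, so
\begin{equation}\label{eq:intersection}
aS\cap bS=\bigl(g\theta_p(G)\cap h\theta_q(G)\bigr)\times(pP\cap qP).
\end{equation}
Both factors are nonempty. For any $f$ in the first factor, that factor equals $f(\theta_p(G)\cap\theta_q(G))$, which is $f\theta_r(G)$ by \eqref{eq:order}. Hence $aS\cap bS=frS$, proving (i). If $p=q$, the cosets $g\theta_p(G)$ and $h\theta_p(G)$ meet. So $h=g\theta_p(k)$ for some $k\in G$, that is, $b=ak$.
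\end{proof}

\section{$\AA[G,P,\theta]$ as a semigroup $C^*$-algebra}\label{sec:semigroup}

\noindent Let $V$ be a representation of $S$ by isometries in a unital $C^*$-algebra. If $cS\subset aS$, then $V_cV_c^*\le V_aV_a^*$. We may therefore define
\[
E_{aS}=V_aV_a^*\qquad\text{and}\qquad E_\emptyset=0 .
\]
We call $V$ \emph{covariant} if it satisfies Nica's relation
\begin{equation}\label{eq:N}
E_{aS}E_{bS}=E_{aS\cap bS}\tag{N}
\end{equation}
for all $a,b\in S$. The right-hand side makes sense by Lemma~\ref{lem:ideals}.

We recall Li's construction from \cite{Li}. Let $\JJ(S)$ be the smallest family of right ideals that contains $\emptyset$ and $S$ and is closed under $X\mapsto aX$ and $X\mapsto a^{-1}X=\{x\in S\mid ax\in X\}$ for all $a\in S$. Then $C^*(S)$ is universal for a representation $v$ of $S$ by isometries and projections $(e_X)_{X\in\JJ(S)}$ subject to
\begin{equation}\label{eq:Li}
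e_\emptyset=0,\qquad e_S=1,\qquad v_ae_Xv_a^*=e_{aX},\qquad e_Xe_Y=e_{X\cap Y}.
\end{equation}

\begin{lemma}\label{lem:Li}
$C^*(S)$ is the universal $C^*$-algebra generated by a covariant representation of $S$.
\end{lemma}
\begin{proof}
The family consisting of $\emptyset$ and the principal right ideals lies in $\JJ(S)$ and is closed under $X\mapsto aX$. For $X$ in this family, $aS\cap X$ is empty or of the form $axS$, so $a^{-1}X$ is empty or equal to $xS$. Hence the family is all of $\JJ(S)$. The first three relations in \eqref{eq:Li} now hold if and only if $e_X=E_X$ for all $X$, where $E$ is formed from $v$. The fourth is then \eqref{eq:N}.
\end{proof}

\noindent We come to the first of the two isomorphisms.

\begin{thm}[{\cite[Theorem 4.4]{BLS2}}]\label{thm:semigroup}
The assignments $u_g\mapsto v_{(g,1)}$ and $s_p\mapsto v_{(1,p)}$ extend to an isomorphism $\AA[G,P,\theta]\to C^*(\gxp)$.
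\end{thm}
\begin{proof}
Since $pg=\theta_p(g)p$ in $S$, the formula $V_{gp}=u_gs_p$ is a bijection between pairs $(u,s)$ satisfying (A1) and representations $V$ of $S$ by isometries. By Lemma~\ref{lem:Li}, it remains to show that (A2) holds if and only if $V$ is covariant.

Fix $g,p,q$, and put $a=p$ and $b=gq$. With $x=kp'$ and $y=\ell q'$ we have $ax=\theta_p(k)pp'$ and $by=g\theta_q(\ell)qq'$. So the conditions in (A2) say that $pP\cap qP=rP$ and $ax=by\in S_r$. By Lemma~\ref{lem:ideals}, they can be met exactly when $aS\cap bS\neq\emptyset$, and then $aS\cap bS=axS$. Thus (A2) reads
\[
V_a^*V_b=V_xV_y^*\ \text{ if } aS\cap bS\ne\emptyset,\qquad V_a^*V_b=0\ \text{ otherwise.}
\]
The map $T\mapsto V_aTV_b^*$ is injective because $V_a$ and $V_b$ are isometries. It sends the left-hand side to $E_{aS}E_{bS}$, and in both cases it sends the right-hand side to $E_{aS\cap bS}$. Hence (A2) for $(g,p,q)$, with any choice of $r,p',q',k,\ell$, is equivalent to \eqref{eq:N} for the pair $(p,gq)$.

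Conjugation by $u_h$ turns \eqref{eq:N} for $(p,gq)$ into \eqref{eq:N} for $(hp,hgq)$, and every pair of elements of $S$ has this form.
\end{proof}

\section{$\AA[G,P,\theta]$ as a Nica-Toeplitz algebra}\label{sec:NT}

\noindent We begin with the definitions from \cite{Fow} and \cite[Section 6]{BLS2}, for a unital $C^*$-algebra $A$ and unital left actions. A \emph{product system} over $P$ is a semigroup $M=\bigsqcup_{p\in P}M_p$ of right-Hilbert $A$-bimodules in which $M_1=A$, products with $M_1$ are the module actions, and multiplication induces isomorphisms $M_p\otimes_AM_q\cong M_{pq}$. The compact operators $\KK(M_p)\subset\LL(M_p)$ are the closed span of the operators $\Theta_{\xi,\eta}=\xi\langle\eta,\,\cdot\,\rangle$. We write $\iota_p^{pq}\colon\LL(M_p)\to\LL(M_{pq})$ for the homomorphism with $\iota_p^{pq}(T)(\xi\eta)=(T\xi)\eta$. The system is \emph{compactly aligned} if $\iota_p^r(T)\iota_q^r(T')\in\KK(M_r)$ whenever $T\in\KK(M_p)$, $T'\in\KK(M_q)$ and $pP\cap qP=rP$.

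A \emph{representation} of $M$ is a multiplicative map $\psi$ into a $C^*$-algebra that is linear on each fibre, is a $*$-homomorphism on $A$, and satisfies $\psi(\xi)^*\psi(\eta)=\psi(\langle\xi,\eta\rangle)$ for $\xi,\eta\in M_p$. Since $\psi(1)$ is a unit for the $C^*$-algebra generated by $\psi(M)$, we may and do assume that $\psi$ is unital. It induces homomorphisms $\psi^{(p)}$ on $\KK(M_p)$ with $\psi^{(p)}(\Theta_{\xi,\eta})=\psi(\xi)\psi(\eta)^*$. If $M$ is compactly aligned, then $\psi$ is \emph{Nica covariant} if
\begin{equation}\label{eq:Nica}
\psi^{(p)}(T)\psi^{(q)}(T')=
\begin{cases}
\psi^{(r)}\bigl(\iota_p^r(T)\iota_q^r(T')\bigr)&\text{if }pP\cap qP=rP,\\
0&\text{if }pP\cap qP=\emptyset,
\end{cases}
\end{equation}
for all $T\in\KK(M_p)$ and $T'\in\KK(M_q)$. The \emph{Nica-Toeplitz algebra} $\NT(M)$ is generated by a universal Nica covariant representation $j$.

From now on $A=C^*(G)$, with canonical unitaries $\delta_g$. On the vector space with basis $\{m_a\mid a\in S_p\}$ we set
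\begin{equation}\label{eq:module}
\delta_gm_a\delta_h=m_{gah},\qquad
\langle m_a,m_b\rangle=
\begin{cases}
\delta_g&\text{if $b=ag$ with $g\in G$,}\\
0&\text{if $b\notin aG$.}
\end{cases}
\end{equation}
As $G$ acts freely on $S_p$ from the right, this is a free right $\C[G]$-module, and representatives of the orbits give an orthonormal basis. It therefore completes to a Hilbert $A$-module $M_p\cong\bigoplus_{S_p/G}A$. The left action of $G$ is by unitaries, so it extends to $A$. We identify $M_1$ with $A$ via $m_g=\delta_g$.

\begin{prop}\label{prop:M}
The rule $m_am_b=m_{ab}$ makes $M=\bigsqcup_{p\in P}M_p$ a product system.
\end{prop}
\begin{proof}
For $a,a'\in S_p$ and $b,b'\in S_q$ we claim that
\[
\bigl\langle m_b,\langle m_a,m_{a'}\rangle m_{b'}\bigr\rangle=\langle m_{ab},m_{a'b'}\rangle .
\]
If $a'=ag$ with $g\in G$, both sides equal $\langle m_b,m_{gb'}\rangle$ by left cancellation. If $a'\notin aG$, then $aS\cap a'S=\emptyset$ by Lemma~\ref{lem:ideals}(ii), and both sides vanish. So $m_a\otimes m_b\mapsto m_{ab}$ extends to an isometry $M_p\otimes_AM_q\to M_{pq}$, which is onto because $S_pS_q=S_{pq}$. Associativity and compatibility with the module actions are inherited from $S$.
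\end{proof}

\begin{remark}\label{rem:same}
This is the product system of \cite[Section 7]{BLS2}. There the fibre over $p$ is the closed span of vectors $\pi_p(\delta_g)$, $g\in G$. The inner product $\langle\pi_p(\delta_g),\pi_p(\delta_h)\rangle$ is $\delta_k$ if $g^{-1}h=\theta_p(k)$, and is $0$ if there is no such $k$. Products, including the module actions, are given by $\pi_p(\delta_g)\pi_q(\delta_h)=\pi_{pq}(\delta_{g\theta_p(h)})$. These are our formulas with $m_{gp}=\pi_p(\delta_g)$.
\end{remark}

\noindent For $a\in S_p$ let $Q_a=\Theta_{m_a,m_a}\in\KK(M_p)$. We also write $\delta_g$ for the operator of left multiplication by $\delta_g$ on any fibre. The following lemma contains all that we need to know about compact operators.

\begin{lemma}\label{lem:Q}
Let $p\in P$.
\begin{enumerate}[(i)]
\item Each of the families $(\delta_gQ_a)$ and $(Q_a\delta_g)$, indexed by $g\in G$ and $a\in S_p$, spans a dense subspace of $\KK(M_p)$.
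\item If $a\in S_p$, $r\in pP$ and $z\in S_r$, then $\iota_p^r(Q_a)m_z=\chi_{aS}(z)\,m_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every element of $S_p$ has the form $ga$, and $\Theta_{m_{ga},m_a}=\delta_gQ_a$. This deals with the first family, and the second consists of the adjoints.

(ii) Write $z=a'x$ with $a'\in S_p$, so that $\iota_p^r(Q_a)m_z=(Q_am_{a'})m_x$. If $z\in aS$, we can take $a'=a$, and $Q_am_a=m_a$. If $z\notin aS$, then $a'\notin aG$, and $Q_am_{a'}=0$.
\end{proof}

\noindent Every representation $\psi$ of $M$ gives a representation $V_a=\psi(m_a)$ of $S$ by isometries, since $m_am_b=m_{ab}$ and $\langle m_a,m_a\rangle=1$. As the $m_a$ have dense span in each fibre, $V$ determines $\psi$ and generates the same $C^*$-algebra.

\begin{prop}\label{prop:Nica}
$M$ is compactly aligned. A representation $\psi$ of $M$ is Nica covariant if and only if $V$ is covariant.
\end{prop}
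\begin{proof}
By Lemma~\ref{lem:Q}(i), bilinearity and continuity, it suffices for both assertions to consider $T=\delta_gQ_a$ and $T'=Q_b\delta_h$ with $a\in S_p$, $b\in S_q$ and $g,h\in G$.

Suppose that $pP\cap qP=rP$. By Lemma~\ref{lem:Q}(ii), the operator $R=\iota_p^r(Q_a)\iota_q^r(Q_b)$ multiplies each $m_z$ by $\chi_{aS\cap bS}(z)$. If $aS\cap bS=\emptyset$, then $R=0$. Otherwise $aS\cap bS=cS$ with $c\in S_r$ by Lemma~\ref{lem:ideals}(i), and $R=Q_c$ by Lemma~\ref{lem:Q}(ii) again. In either case $\iota_p^r(T)\iota_q^r(T')=\delta_gR\delta_h$ is compact, and $\psi^{(r)}(R)=E_{aS\cap bS}$.

Now $\psi^{(p)}(T)=V_gE_{aS}$, $\psi^{(q)}(T')=E_{bS}V_h$ and $\psi^{(r)}(\delta_gR\delta_h)=V_g\psi^{(r)}(R)V_h$. So for any choice of $r$, equation \eqref{eq:Nica} becomes
\[
V_g\,E_{aS}E_{bS}\,V_h=V_g\,E_{aS\cap bS}\,V_h .
\]
It takes the same form when $pP\cap qP=\emptyset$, for then $aS\cap bS=\emptyset$. Cancelling the unitaries $V_g$ and $V_h$ leaves \eqref{eq:N}.
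\end{proof}

\noindent The second isomorphism is now close at hand.

\begin{thm}[{\cite[Theorem 7.9]{BLS2}}]\label{thm:NT}
The assignments $u_g\mapsto j(\delta_g)$ and $s_p\mapsto j(m_p)=j(\pi_p(1))$ extend to an isomorphism $\AA[G,P,\theta]\to\NT(M)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:Li} and Theorem~\ref{thm:semigroup}, $\AA[G,P,\theta]$ is universal for covariant representations of $S$. In view of Proposition~\ref{prop:Nica}, we need only show that each covariant $V$ comes from a representation $\psi$ of $M$.

Let $\psi$ on $A$ be the integrated form of $V|_G$, and take $a,b\in S_p$. If $b=ag$ with $g\in G$, then $V_a^*V_b=V_g$. If $b\notin aG$, then $V_a^*V_b=V_a^*E_{aS}E_{bS}V_b=0$ by \eqref{eq:N} and Lemma~\ref{lem:ideals}(ii). Thus $V_a^*V_b=\psi(\langle m_a,m_b\rangle)$. It follows that the linear map $m_a\mapsto V_a$ is contractive, so it extends to a map $\psi$ on $M_p$ with $\psi(\xi)^*\psi(\eta)=\psi(\langle\xi,\eta\rangle)$. Finally, $\psi$ is multiplicative on $M$ because $V$ is multiplicative on $S$.
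\end{proof}

\section{Examples}\label{sec:examples}

\noindent The first example shows what the argument amounts to in a familiar case. The second locates the role of condition \eqref{eq:order}.

\begin{example}
Let $P=\N^\times$ act on $G=\Z$ by multiplication. Then $M_r$ has one orthonormal basis vector for each residue class modulo $r$. For $a=(g,p)$ and $p\mid r$, the operator $\iota_p^r(Q_a)$ is the diagonal projection onto the classes that reduce to $g$ modulo $p$. The fact that $R$ is $0$ or $Q_c$ in the proof of Proposition~\ref{prop:Nica} says that two congruences modulo $p$ and $q$ have at most one common solution modulo $\operatorname{lcm}(p,q)$.
\end{example}

\begin{example}
Let a right LCM semigroup $P$ act on $G$ by injective endomorphisms, without assuming \eqref{eq:order}. The proofs of Lemma~\ref{lem:ideals}(ii), Proposition~\ref{prop:M} and Lemma~\ref{lem:Q} remain valid. For $pP\cap qP=rP$, let $n$ be the index of $\theta_r(G)$ in $\theta_p(G)\cap\theta_q(G)$. By \eqref{eq:intersection}, the set $aS\cap bS\cap S_r$ is empty or consists of $n$ right $G$-orbits, and the latter occurs for $a=p$ and $b=q$. Accordingly, $R$ is $0$ or the projection onto $n$ of the summands of $M_r\cong\bigoplus_{S_r/G}A$. Such a projection is compact exactly when $n$ is finite. Hence $M$ is compactly aligned if and only if all these indices are finite, a condition of the type proposed in \cite[Remark 8.7]{BLS2}. For instance, if both generators of $\N^2$ act on $\Z$ by doubling, then \eqref{eq:order} fails but $M$ is compactly aligned.
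\end{example}

\begin{thebibliography}{BLS18}

\bibitem[BV26]{BV} J.~Bannon and A.~Vdovina, \emph{Weak factorization and product systems over groupoids}, preprint (2026), arXiv:2608.26394.

\bibitem[BLS17]{BLS1} N.~Brownlowe, N.~S.~Larsen and N.~Stammeier, \emph{On $C^*$-algebras associated to right LCM semigroups}, Trans. Amer. Math. Soc. \textbf{369} (2017), 31--68.

\bibitem[BLS18]{BLS2} N.~Brownlowe, N.~S.~Larsen and N.~Stammeier, \emph{$C^*$-algebras of algebraic dynamical systems and right LCM semigroups}, Indiana Univ. Math. J. \textbf{67} (2018), 2453--2486; arXiv:1503.01599.

\bibitem[CV13]{CV} J.~Cuntz and A.~Vershik, \emph{$C^*$-algebras associated with endomorphisms and polymorphisms of compact abelian groups}, Comm. Math. Phys. \textbf{321} (2013), 157--179.

\bibitem[Fow02]{Fow} N.~J.~Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

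\bibitem[Hir02]{Hir} I.~Hirshberg, \emph{On $C^*$-algebras associated to certain endomorphisms of discrete groups}, New York J. Math. \textbf{8} (2002), 99--109.

\bibitem[KL19]{KL} B.~K.~Kwa\'sniewski and N.~S.~Larsen, \emph{Nica-Toeplitz algebras associated with product systems over right LCM semigroups}, J. Math. Anal. Appl. \textbf{470} (2019), 532--570.

\bibitem[LCG26]{LCG} \emph{Locally compact groupoid models for diagrams of groupoid correspondences}, preprint (2026), arXiv:2612.32193.

\bibitem[Li12]{Li} X.~Li, \emph{Semigroup $C^*$-algebras and amenability of semigroups}, J. Funct. Anal. \textbf{262} (2012), 4302--4340.

\bibitem[Nek04]{Nek} V.~Nekrashevych, \emph{Cuntz-Pimsner algebras of group actions}, J. Operator Theory \textbf{52} (2004), 223--249.

\bibitem[Nic92]{Nic} A.~Nica, \emph{$C^*$-algebras generated by isometries and Wiener-Hopf operators}, J. Operator Theory \textbf{27} (1992), 17--52.

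\bibitem[RS05]{RS} I.~Raeburn and A.~Sims, \emph{Product systems of graphs and the Toeplitz algebras of higher-rank graphs}, J. Operator Theory \textbf{53} (2005), 399--429; arXiv:math/0305371.

\bibitem[Sta15]{Sta} N.~Stammeier, \emph{On $C^*$-algebras of irreversible algebraic dynamical systems}, J. Funct. Anal. \textbf{269} (2015), 1136--1179.

\end{thebibliography}

\end{document}
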